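\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}
\usepackage[hidelinks]{hyperref}

\newcommand{\OPT}{\ensuremath{\mathrm{OPT}}\xspace}
\newcommand{\ALG}{\ensuremath{\mathrm{ALG}}\xspace}
\newcommand{\WS}{\mathrm{WS}}
\newcommand{\Sparse}{\textsc{Sparse-Push}\xspace}
\newcommand{\Lazy}{\textsc{Lazy-Push}\xspace}
\newcommand{\Shuffle}{\textsc{Shuffle-Lift}\xspace}
\newcommand{\Rotor}{\textsc{Rotor-Push}\xspace}
\newcommand{\E}{\mathbf{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Self-Adjusting Tree Networks:\\ Competitive Ratio 6 and Optimal Leading Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A self-adjusting single-source tree network stores $n$ elements in a complete binary tree. Accessing an element costs its depth plus one, and swapping two adjacent elements costs one. The best known competitive ratio for this problem is $12$, proved by Avin et al.\ (ICDCS 2022) for the deterministic algorithm \Rotor.

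We give a deterministic $6$-competitive algorithm and a randomized $3$-competitive algorithm. On $m$ requests, and up to an additive $O(n\log n)$, they also cost at most $3\,\OPT+O(\sqrt{m\,\OPT})$ and $2\,\OPT+O(m\log(2\,\OPT/m))$, respectively. We prove that both leading constants are optimal. The deterministic lower-order term cannot be dropped: on every sufficiently large tree, no deterministic algorithm is $3$-competitive. In particular, randomization provably helps. If no additive term is allowed, we obtain the deterministic ratio $7$.
\end{abstract}

\section{Introduction}

In the list update problem~\cite{ST}, an online algorithm keeps elements in a list, pays for each request according to the position of the requested element, and may reorder the list to make later requests cheaper. Its total cost is compared with the cost \OPT of the best offline solution.

\medskip\noindent\textbf{From lists to trees.}
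We study the version in which the elements occupy the nodes of a fixed complete binary tree and move by swaps along its edges. It models a reconfigurable network with a single source attached to the root~\cite{AMS}. Unlike in a list, it is not enough to bring requested elements to the front. The recently used elements must also be spread over the branches, and the cost of this spreading is the main subject of this paper.

\subsection{Previous results}

Avin, Mondal and Schmid~\cite{AMS} introduced the problem. They observed that moving each requested element straight to the root has ratio $\Omega(\log n/\log\log n)$. They gave the deterministic $64$-competitive algorithm \textsc{Move-Half} and the randomized $60$-competitive algorithm \textsc{Random-Push}. Avin, Bienkowski, Salem, Sama, Schmid and Schmidt~\cite{rotor} lowered the bound for \textsc{Random-Push} to $16$. Their main theorem is that its derandomization \Rotor is $12$-competitive. We know of no better upper bound, and of no earlier nontrivial lower bound for arbitrary online algorithms.

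\subsection{Our contribution}

Our main algorithm, \Sparse, is deterministic and $6$-competitive. Below the top six levels, it keeps recently used elements only on a sparse set of levels. The elements in between are treated as empty space. A request at depth $d$ then costs about $3d$ in the amortized sense: one access, one trip up and one trip down. As a result, the ratio of \Sparse tends to at most $3$ as the optimal cost per request grows. We say that its \emph{leading constant} is $3$.

Our randomized algorithm, \Shuffle, avoids paying for the trip down. It shuffles the tree once and afterwards only moves requested elements upwards. It is $3$-competitive and has leading constant $2$.

Both leading constants are optimal. It is natural to ask whether $3$ is also the optimal deterministic competitive ratio, and we prove that it is not. We do not determine that ratio exactly: it lies in $(3,6]$. Table~\ref{tab} lists the results.

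\begin{table}[t]
\centering
\begin{tabular}{llccl}
\toprule
 & & Competitive ratio & Leading constant & \\
\midrule
Deterministic & \Rotor & $12$ (strict) & & \cite{rotor}\\
 & \Lazy & $\mathbf 7$ (strict) & & Thm.~\ref{thm:strict}\\
 & \Sparse & $\mathbf 6$ & $\mathbf 3$ & Thm.~\ref{thm:main}\\
 & any algorithm & $>\mathbf 3$ & $\ge\mathbf 3$ & Thm.~\ref{thm:detlb}\\
\midrule
Randomized & \textsc{Random-Push} & $16$ (strict) & & \cite{rotor}\\
 & \Shuffle & $\mathbf 3$ & $\mathbf 2$ & Thm.~\ref{thm:rand}\\
 & any algorithm & $\ge\mathbf 2$ & $\ge\mathbf 2$ & Thm.~\ref{thm:randlb}\\
\bottomrule
\end{tabular}
\caption{Bounds over all tree sizes, with new results in bold. Strict bounds have no additive term. The other upper bounds have an additive term $O(n\log n)$.}
\label{tab}
\end{table}

These bounds hold in the model of~\cite{rotor}, where \OPT may swap anywhere but an online algorithm must first reach the place of a swap. If the online algorithm may also swap anywhere, our deterministic ratios $6$ and $7$ improve to $5$ and $6$ (Theorem~\ref{thm:free}).

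\subsection{Related work}

Pushing elements along rotor paths, and measuring their progress by flip-ranks, are ideas of~\cite{rotor}; \Lazy is a modification of \Rotor. The top of the tree in \Sparse is managed like the paging algorithm \textsc{Flush-When-Full}~\cite{KMRS}. Spare space also appears in SeedTree~\cite{seed}, a randomized $43$-competitive algorithm for a different model with node capacities and local routing.

The working set bound is a lower bound on \OPT up to a constant factor~\cite{AMS,seed}. Our sharper version, Corollary~\ref{cor:log}, is in the spirit of the entropy bounds for recency and interval coding~\cite{BSTW,Elias}. The bijection behind \Shuffle is a form of Sch\"utzenberger's promotion~\cite{Stanley}. Its connection to self-organizing lists was developed by Ayyer, Klee and Schilling~\cite{AKS}.

\section{Preliminaries}

\noindent\textbf{Nodes and levels.}
The tree has levels $0,\dots,L$ and $n=2^{L+1}-1$ nodes, each holding one element. We write $\ell(\cdot)$ for the level of a node or an element. The input consists of $m\ge1$ requests, one per round. The online algorithm and \OPT start from the same placement. Logarithms are binary unless stated otherwise, and $x^+=\max(x,0)$.

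\medskip\noindent\textbf{Costs and marking.}
In a round, an algorithm pays $\ell(e)+1$ to access the requested element $e$. It may then swap elements at adjacent nodes, at cost $1$ per swap. Thus $\OPT\ge m$.

As in~\cite{rotor}, the swaps of \OPT are unrestricted, while online algorithms obey a marking rule. An access marks the path from the root to the accessed node. A swap must involve a marked node, and it marks both of its nodes. Marks disappear at the end of the round. Note that all ancestors of a marked node are marked. An online algorithm may make additional accesses at their usual cost.\footnote{The bound $4d$ on the cost of a round in~\cite[Lemma~1]{rotor} counts one access, although the implementation also accesses the end of the rotor path. We charge for every access, so our upper bounds hold under either convention. Only \Lazy makes additional accesses.}

\medskip\noindent\textbf{Performance measures.}
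An algorithm is \emph{$c$-competitive} if $\ALG\le c\,\OPT+b(n)$ on all inputs, and \emph{strictly} so if $b=0$. Its \emph{leading constant} is the infimum of all $c$ for which
\[
\ALG\le c\,\OPT+Cm+b(n)
\]
holds on all trees and inputs, with $C$ independent of $n$. For randomized algorithms we use the expected cost against an oblivious adversary.

\medskip\noindent\textbf{Ranks.}
List the elements by initial level, and move each requested element to the front of this list. The \emph{rank} of an element is its position in the list. Let $r_t$ be the rank of the $t$-th requested element just before the request. The \emph{working set bound} is $\WS=\sum_t\log r_t$.

\section{Algorithms}

\noindent\textbf{The deterministic algorithm \Sparse.}
If $L\le5$, the algorithm never swaps, and every request costs at most $6$. So assume $L\ge6$. The \emph{crown} consists of the $63$ nodes on levels $0,\dots,5$. Let
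\[
d_1=8,\qquad d_{i+1}=d_i+3+\lfloor i/6\rfloor .
\]
The values $d_1,\dots,d_q$ that are at most $L$ are the \emph{storage levels}; possibly $q=0$.

Each element is \emph{active} or \emph{idle}, and we use the same word for the node holding it. Initially all elements are idle. Between rounds the following invariant holds.
\begin{quote}
Every active node is in the crown or on a storage level. Within the crown, all descendants of an active node are active. The root is idle.
\end{quote}

A request to an element in the crown is a \emph{hit} and changes nothing. Any other request is a \emph{miss}, and the algorithm lifts the requested element. If the whole crown is then active, it performs a flush.

\begin{definition}[Lift]
Let $u_0,\dots,u_d$ be the access path of the requested element $e$. Let $z\le5$ be the largest index such that $u_z$ is idle.
\begin{enumerate}
\item Swap the idle element at $u_z$ down to $u_5$.
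\item Swap $e$ up to $u_5$ and declare it active.
\item From top to bottom, swap each active element that was pushed down in Step~2 back to its storage level.
\item Take the element now at $u_z$. As long as it has an idle child in the crown, swap it with such a child.
\end{enumerate}
\end{definition}

These swaps obey the marking rule. If Step~4 ends at node $v$, then the set of active crown nodes grows by exactly $v$ and stays closed under descendants in the crown. No active element leaves the crown, and active elements below it other than $e$ keep their nodes. If there are $k$ storage levels strictly above $u_d$, the number of swaps is at most
\begin{equation}\label{eq:lift}
(5-z)+(d-5)+k+(\ell(v)-z)=d+k+\ell(v)-2z .
\end{equation}

For a crown node $v$ and an integer $p\ge0$, define a root-to-leaf path $R(v,p)$ as follows. It goes to $v$, turns right, and then goes left until it is on level $6$. From there it follows the binary digits of $p$, least significant first. Paths of different crown nodes use different nodes of level $6$, because $v$ is the place of the last right turn before that level.

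\begin{definition}[Flush]
Let $p$ be the number of earlier flushes. First mark the $57$ crown nodes off the access path, by swapping each with its parent in top-down order. This only permutes active elements. Then process the crown nodes $v$ by decreasing level, as follows.

Let $w_0=v$, and let $w_i$ be the node of $R(v,p)$ on level $d_i$, for $1\le i\le q$. Let $k$ be the largest index such that $w_0,\dots,w_k$ are all active. If $k=q$, \emph{retire} the element at $w_q$, that is, declare it idle, and decrease $k$ by one. Now move the element at $w_i$ to $w_{i+1}$ for all $0\le i\le k$.
\end{definition}

The moves are implemented in two passes. For $i=0,\dots,k$, swap the element at $w_i$ down to the parent of $w_{i+1}$; it passes only idle elements. If $i<k$, then also swap this parent with $w_{i+1}$ twice, which marks $w_{i+1}$. In the second pass, swap each of the moved elements into its target, which is now idle. Hence
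\begin{equation}\label{eq:push}
\text{the move from $w_0$ costs $d_1-\ell(v)$,}\qquad
\text{the move from $w_i$, $i\ge1$, costs $d_{i+1}-d_i+2$.}
\end{equation}
After a flush the crown is idle and the invariant holds. A flush occurs at every $63$rd miss.

\medskip\noindent\textbf{The strictly competitive algorithm \Lazy.}
Here a request on level $d\le6$ is a hit and changes nothing. Consider a miss, that is, a request to an element $e$ on level $d\ge7$, and let $p$ be the number of earlier misses. The \emph{$p$-th rotor path} starts at the root and follows the binary digits of $p$, least significant first.

The algorithm accesses the element $x$ on level $d$ of this path and swaps it up to the root. If $x\ne e$, it then exchanges $x$ and $e$, by swapping $x$ down to the node of $e$ and then $e$ up to the root. This exchange uses $2d-1$ swaps and leaves all other elements in place. The round costs at most $2(d+1)+d+(2d-1)=5d+1$.

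\medskip\noindent\textbf{The randomized algorithm \Shuffle.}
The element initially at the root has \emph{label} $1$ forever. At any time, the other elements have labels $2,\dots,n$ in the order of their ranks. A placement is a \emph{heap} if labels increase along every path from the root.

The algorithm starts by moving to a uniformly random heap. Afterwards, it swaps each requested non-root element up to level $1$ and does nothing else. The initial shuffle can be carried out in the first round at an extra cost of $O(nL)$: mark all nodes, and fill them from the bottom up.

\section{Analysis of the Deterministic Algorithms}

We first prove a lower bound on \OPT that serves all our algorithms. We then compare it with the cost of the misses.

\subsection{Ages and Credits}

An \emph{ageing scheme} assigns a nonnegative \emph{age} to every element. Ages change through two kinds of events.
\begin{itemize}
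\item A \emph{reset} sets the age of the requested element to $0$. It happens at the time of the access, at most once per round.
\item A \emph{tick of size $k$} raises at most $k$ ages, each by at most $1$. It may lower other ages.
\end{itemize}
We require one of two boundary conditions. Either all ages are initially $0$, or the ages form a permutation of $1,\dots,n$ both at the start and at the end, and are initially sorted by level.

Given positive \emph{thresholds} $\theta_1\le\theta_2\le\cdots$ with $\sum_j2^j/\theta_j<\infty$, let
\[
F(a)=\sum_{j\ge1}\min\Bigl(1,\frac a{\theta_j}\Bigr),\qquad
P(k)=\sum_{j\ge1}\frac{\min(k,2^j-1)}{\theta_j},\qquad P=P(\infty).
\]
When only $P(k)$ with finite $k$ is used, it suffices that $\sum_j1/\theta_j<\infty$.

\begin{lemma}\label{lem:age}
For every ageing scheme,
\[
\OPT\ge m+\sum_{\text{resets}}F(a)-\sum_{\text{ticks}}P(k),
\]
where $a$ is the age just before the reset and $k$ is the size of the tick.
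\end{lemma}

\begin{proof}
An element of age $a$ on level $h$ of the tree of \OPT has credit $\sum_{j>h}\min(1,a/\theta_j)$. Let $\Phi$ be the total credit.

A swap of \OPT moves one element up by one level, so it raises $\Phi$ by at most $1$. A reset lowers $\Phi$ by at least $F(a)-h$, and \OPT pays $h+1$ for that access. The $j$-th term occurs in the credits of at most $2^j-1$ elements, so a tick of size $k$ raises $\Phi$ by at most $P(k)$. Summing gives
\[
\Phi_{\rm end}-\Phi_{\rm start}\le\OPT-m-\sum F(a)+\sum P(k).
\]
It remains to see that $\Phi_{\rm end}\ge\Phi_{\rm start}$. Under the first boundary condition, $\Phi_{\rm start}=0$. Under the second, the number of elements whose credit contains the $j$-th term never changes, and initially these elements have the smallest ages.
\end{proof}

\begin{corollary}\label{cor:log}
If there are at most $m$ ticks and every reset has $a\ge1$, then
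\[
\sum_{\text{resets}}\log a\le\OPT+m\log(\OPT/m)+5m .
\]
\end{corollary}

\begin{proof}
Let $\varepsilon=m/\OPT\le1$ and $\theta_j=2^{(1+\varepsilon)j}/\varepsilon$. Then $P\le\varepsilon/(2^\varepsilon-1)<2$. Counting the thresholds that are at most $a$ gives $\log a\le(1+\varepsilon)(F(a)+1)+\log(1/\varepsilon)$. By Lemma~\ref{lem:age}, $\sum(F(a)+1)\le\OPT+2m$. Finally, $(1+\varepsilon)(\OPT+2m)\le\OPT+5m$.
\end{proof}

\begin{lemma}\label{lem:geo}
Suppose that $\theta_j=\theta_k\beta^{j-k}$ for all $j\ge k$, and let $a\ge\theta_k$. Then
\[
F(a)\ge
\begin{cases}
k+0.5+0.725\log(a/\theta_k)&\text{if }\beta=2.6,\\
k+0.61+0.8\log(a/\theta_k)&\text{if }\beta=2^{5/4}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Write $a=x\theta_j$ with $j\ge k$ and $1\le x<\beta$. Then
\[
F(a)=j+\frac x{\beta-1}=k+\log_\beta\frac a{\theta_k}+\Bigl(\frac x{\beta-1}-\log_\beta x\Bigr).
\]
The last bracket is smallest at $x=(\beta-1)/\ln\beta$. Its minimum is $0.507\ldots$ in the first case and $0.618\ldots$ in the second. Also $1/\log2.6>0.725$.
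\end{proof}

\subsection{The Cost of \Sparse}

All ages start at $0$. Each miss resets the age of the requested element, and each flush is a tick that raises all ages by $1$. Let $f$ be the number of flushes.

Consider a miss that is not the first miss of its element. The element is either active on a storage level $d_i$, or it has been retired. We say that the miss has \emph{class} $i$ in the first case and class $q+1$ in the second. A miss of class $i$ occurs on level at most $d_i$, with at most $i-1$ storage levels strictly above it.

\begin{lemma}\label{lem:class}
At a miss of class $i$, the age of the requested element is at least $A_i=1+\sum_{j<i}2^{d_j-6}$.
\end{lemma}

\begin{proof}
After its previous miss, the element stays in the crown until the next flush, when its age becomes $1$. A node on level $d_j$ lies on $R(v,p)$ for at most one $v$ and one residue of $p$ modulo $2^{d_j-6}$. So at least $2^{d_j-6}$ further flushes take place between the arrival of the element on level $d_j$ and its next move or retirement.
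\end{proof}

\begin{lemma}\label{lem:cost}
If there are $H$ hits, the cost of \Sparse is at most
\[
6H+\sum\Bigl(3(d_i+i-1)+\frac6{63}\Bigr)+O(nL),
\]
where the sum is over the misses that have a class, and $i$ denotes that class.
\end{lemma}

\begin{proof}
A hit costs at most $6$. Take a miss of class $i$, with $z$ and $v$ as in its lift. We charge it for its access, for its lift, and for the move out of node $v$ in the next flush. We also charge it for the moves between storage levels that its element made since its previous miss. By \eqref{eq:lift} and \eqref{eq:push}, the charge is at most
\begin{align*}
&(d_i+1)+(d_i+i-1+\ell(v)-2z)+(d_1-\ell(v))+(d_i-d_1+2(i-1))\\
&\qquad=3(d_i+i-1)+1-2z .
\end{align*}
The first miss of an element is charged in the same way and costs $O(L)$. So do the moves of an element between storage levels after its last miss. The only remaining cost is $57$ marking swaps per flush.

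Consider the $63$ misses leading up to a flush. Before the $k$-th of them, $k-1$ crown nodes are active. If $z<5$, these include the $2^{5-z}-1$ crown nodes in the subtree of $u_{z+1}$. Hence $z\ge5-\lfloor\log k\rfloor$, and the $63$ values of $z$ sum to at least $\sum_{b=0}^52^b(5-b)=57$. The terms $1-2z$ and the marking swaps therefore contribute at most $63-114+57=6$ for these $63$ misses. The at most $62$ misses after the last flush, and the at most $n$ misses without a class, affect only the additive term.
\end{proof}

\subsubsection*{Main Result}

\begin{theorem}\label{thm:main}
\Sparse is $6$-competitive. More precisely, its cost is at most
\[
\min\bigl\{6\,\OPT,\ 3\,\OPT+O(\sqrt{m\,\OPT})\bigr\}+O(n\log n).
\]
\end{theorem}

\begin{proof}
Take $\theta_1=\dots=\theta_4=1$ and $\theta_j=2\cdot2.6^{j-5}$ for $j\ge5$. Then
\[
P=26+\frac{208}3-\frac{13}{16}<94.6,\qquad\text{so}\qquad\frac{P+1}{63}<1.52 .
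\]
At least $63f-n$ misses have a class. Lemmas~\ref{lem:age} and~\ref{lem:class} thus give
\[
\OPT\ge H+\sum\Bigl(1+F(A_i)-\frac P{63}\Bigr)-O(n).
\]
By Lemma~\ref{lem:cost}, the first bound follows once we show that for all $i\ge1$,
\begin{equation}\label{eq:need}
F(A_i)\ge\frac{d_i+i-1}2+0.52 .
\end{equation}
The first three classes are checked directly:
\[
\begin{array}{ccccc}
i&d_i&A_i&F(A_i)&\text{right side of \eqref{eq:need}}\\\hline
1&8&1&4.8125&4.52\\
2&11&5&6.5625&6.52\\
3&14&37&>8.625&8.52
\end{array}
\]
Now let $i=k+1$ with $k\ge3$. Since $A_i\ge2^{d_k-6}$, Lemma~\ref{lem:geo} gives $F(A_i)\ge5.5+0.725(d_k-7)$. After substituting $d_i=d_k+3+\lfloor k/6\rfloor$, it suffices that
\[
0.45\,d_k\ge k+3.19+\lfloor k/6\rfloor .
\]
As $d_k\ge3k+5$, this follows from $0.35k\ge0.94+\lfloor k/6\rfloor$, which holds for all $k\ge3$.

For the second bound, note that $d_i=\Theta(i^2)$ and $d_i\le\log A_i+O(i)$. So a miss at age $a\ge A_i$ contributes at most $3\log a+O(\sqrt{1+\log a})$ to the sum in Lemma~\ref{lem:cost}. Let $X$ be the sum of $\log a$ over the misses that have a class. By the Cauchy--Schwarz inequality, the total cost is at most $3X+O(\sqrt{m(m+X)})+O(nL)$. Resets at age $0$ change nothing and may be omitted, so Corollary~\ref{cor:log} gives $X\le\OPT+O(\sqrt{m\,\OPT})$.
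\end{proof}

\subsection{Avoiding the Additive Term}

\begin{theorem}\label{thm:strict}
\Lazy is strictly $7$-competitive.
\end{theorem}

\begin{proof}
Suppose that $p$ misses have occurred. Following~\cite{rotor}, let the \emph{flip-rank} of a node be the least $\varphi\ge0$ such that the node lies on the $(p+\varphi)$-th rotor path. The flip-ranks on level $j$ are $0,\dots,2^j-1$. Give an element on level $j$ with flip-rank $\varphi$ the age $2^{j+1}-1-\varphi\ge2^j$. The ages always form a permutation of $1,\dots,n$ sorted by level.

A miss on $e$ acts as a reset followed by a tick. Indeed, $e$ gets age $1$. An element pushed from level $j$ to level $j+1$ goes from age $2^{j+1}-1$ to age $2^{j+1}$. If $x\ne e$, then $x$ stays on its level, where it had the largest age. The flip-rank of any other element falls by at most $1$.

Take $\theta_j=128\cdot2.6^{(j-5)^+}$, so that $P\le57/128+5/6<1.28$. By Lemma~\ref{lem:geo}, a miss on level $d\ge7$ contributes
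\[
1+F(2^d)-P\ge5.22+0.725(d-7)\ge(5d+1)/7
\]
or more to the bound of Lemma~\ref{lem:age}. A hit contributes $1$ and costs at most $7$.
\end{proof}

\subsection{Unrestricted Swaps}

\begin{theorem}\label{thm:free}
Without the marking rule, there is a deterministic $5$-competitive algorithm and a deterministic strictly $6$-competitive algorithm.
\end{theorem}

\begin{proof}
For the first claim, run \Sparse with a crown of $31$ nodes (levels $0,\dots,4$) and with $d_i=4+i$. Levels $4$ and $5$ take the roles of levels $5$ and $6$. A flush needs no marking swaps, and it performs the moves from $w_k,\dots,w_0$ in this order. A move between storage levels now costs $1$.

The proof of Lemma~\ref{lem:class} gives $A_i=2^{i-1}$. In the proof of Lemma~\ref{lem:cost}, the charge becomes $3d_i+i-2z=4i+12-2z$, and the $31$ values of $z$ before a flush sum to at least $26$. So a miss of class $i$ has amortized cost at most $14.33+4(i-1)$.

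Take $\theta_j=2^{1.25(j-3)^+}$. Then $P=11+8/(2^{1/4}-1)-1/(2^{5/4}-1)<52.6$. By Lemma~\ref{lem:geo},
\[
5\bigl(1+F(A_i)-P/31\bigr)\ge14.55+4(i-1).
\]
Hits cost at most $5$, so Lemma~\ref{lem:age} proves the claim.

For the second claim, run \Lazy with hits on levels at most $5$. Without the additional access, a miss costs at most $4d$. Take $\theta_j=64\cdot2.6^{(j-4)^+}$. Then $P<1.24$, and $1+F(2^d)-P\ge4.26+0.725(d-6)\ge4d/6$ for $d\ge6$.
\end{proof}

\section{Analysis of \Shuffle}

We show that the randomness of the initial shuffle is never used up.

\begin{lemma}\label{lem:heap}
After any fixed sequence of requests, the placement of \Shuffle is a uniformly random heap.
\end{lemma}

\begin{proof}
The label $s$ of the requested element depends only on the input. It suffices to show that, for fixed $s\ge2$, serving the request is an injective map from heaps to heaps.

Let $u_0,\dots,u_d$ be the access path, with labels $1=x_0<x_1<\dots<x_d=s$. After the round, $u_1$ has label $2$, and $u_{j+1}$ has label $x_j+1\le s$ for $1\le j<d$. Off the path, labels smaller than $s$ grow by one, and the others are unchanged.

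The sibling of $u_{j+1}$ had a label larger than $x_j$, so it now has a label larger than $x_j+1$. The children of $u_d$ have labels larger than $s$. Thus the result is a heap. Moreover, the path can be recovered from it: start at label $2$, and go to the child with the smaller label as long as that label is at most $s$. The path and the new heap determine the old heap.
\end{proof}

\begin{lemma}\label{lem:depth}
In a uniformly random heap, the expected level of label $s$ is at most $\log s$.
\end{lemma}

\begin{proof}
Let $s\ge2$, and condition on the positions of labels $1,\dots,s-1$. They form a subtree containing the root. Let $B$ be the set of nodes outside it whose parent is in it, including imaginary nodes on level $L+1$. Then $|B|=s$ and $\sum_{v\in B}2^{-\ell(v)}=1$. By Cauchy--Schwarz, $\sum_{v\in B}2^{\ell(v)}\ge s^2$.

The subtree of $v\in B$ has $(n+1)2^{-\ell(v)}-1$ real nodes. Every partition of the remaining labels among these subtrees, with the right sizes, extends to equally many heaps. So label $s$ is at $v$ with probability proportional to this size, and its level $\ell$ satisfies
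\[
\E[2^\ell]=\sum_{v\in B}\frac{n+1-2^{\ell(v)}}{n+1-s}\le\frac{s(n+1)-s^2}{n+1-s}=s .
\]
Jensen's inequality completes the proof.
\end{proof}

\begin{theorem}\label{thm:rand}
\Shuffle is $3$-competitive. More precisely, its expected cost is at most
\[
\min\bigl\{3\,\OPT,\ 2\,\OPT+2m\log(\OPT/m)+12m\bigr\}+O(n\log n).
\]
\end{theorem}

\begin{proof}
An element of rank $r$ has label at most $r+1$. A request on level $d\ge1$ costs $2d$, and a request to the root element costs $1$. By Lemmas~\ref{lem:heap} and~\ref{lem:depth}, a request of rank $r$ therefore has expected cost at most $2\log(r+1)$.

Use ranks as ages. A request of rank $r$ is a reset followed by a tick of size $r$. Since $\log(r+1)\le\log r+1$, Corollary~\ref{cor:log} gives the second bound.

For the first bound, take $\theta_j=3(2^j-1)$. If $r\ge2^j-1$, then $r/(2^j-1)\ge(r+1)/2^j$. Hence
\[
3\bigl(1+F(r)-P(r)\bigr)\ge3+\sum_{j\ge1}\min\Bigl\{2,\Bigl(\frac{r+1}{2^j}-1\Bigr)^+\Bigr\}.
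\]
Write $r+1=2^by$ with an integer $b\ge1$ and $1\le y<2$. The right side equals $2+y$ if $b=1$, and $2b+\min(y,3y-3)$ if $b\ge2$. On $[1,2]$, both $y$ and $3y-3$ are at least $2\log y$. So the right side is at least $2\log(r+1)$, and Lemma~\ref{lem:age} applies.
\end{proof}

The same algorithm yields the upper bound on \OPT that we need in the next section.

\begin{corollary}\label{cor:opt}
$\OPT\le\WS+2m+O(nL)$.
\end{corollary}

\begin{proof}
An offline algorithm can perform the swaps of \Shuffle just before each request. An element taken from level $d$ then costs $d+1$ in total. In expectation this is at most $\log(r_t+1)+1\le\log r_t+2$, and some initial heap does at least as well as the expectation.
\end{proof}

\section{Lower Bounds}

\subsection{Randomized Algorithms}

\begin{theorem}\label{thm:randlb}
Every randomized online algorithm has competitive ratio at least $2L/(L+2)$ and leading constant at least $2$, even without the marking rule.
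\end{theorem}

\begin{proof}
Repeatedly choose a uniformly random element and request it twice. If the element is on level $d$, the first access costs $d+1$. The following swaps and the second access together cost at least $d+1$. The mean of $d+1$ is $(L2^{L+1}+1)/n>L$, so $\E[\ALG]\ge mL$.

Moving each element to the root before its two requests shows that $\OPT\le m(L+2)/2+O(L)$. Letting $m\to\infty$ gives the ratio. Letting then $L\to\infty$ gives the leading constant.
\end{proof}

\subsection{Deterministic Algorithms}

Call the leftmost root-to-leaf path the \emph{spine}. The adversary mostly requests the element at the end of the spine, and repeats the request until the element is near the root. This costs the algorithm about $2L$. For such an element to have rank about $2^s$, it must typically have been at distance $s$ from the spine, which costs $s$ more swaps. Since \OPT pays about $s\le L$, the ratio is about $(2L+s)/s\ge3$. The marking rule forces a further $\Omega(\log L)$ per request.

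\medskip\noindent\textbf{The adversary.}
Fix a deterministic algorithm, and let $L$ be sufficiently large. Put $\rho_j=L^{10^j}$ for $j\ge0$. Let $J$ be the largest index with $\rho_J\le2^{L/2}$, and let $\lambda=\lfloor J/2\rfloor$. Then $\lambda=\Theta(\log L)$ and $\lambda\le\log L$. An element of rank $r$ is \emph{overdue} if its level exceeds $8\log\max(r,L)$.

The input consists of \emph{bursts}. If some element is overdue, the adversary chooses the overdue element of smallest rank; this is a \emph{penalty} burst. Otherwise it chooses the element at the end of the spine; this is a \emph{regular} burst. It requests the chosen element once, and then repeats the request as long as the level of the element exceeds $\lambda$. It stops after $m$ requests. Let $M\le m$ be the number of bursts. We disregard the first burst of each element and the last burst of the input.

Consider a burst on an element $e$ that has rank $r$ when the burst starts. Since the previous burst on $e$, its rank has grown from $1$ to $r$. For $1\le i<r$, let $T_i$ be the start of the burst that raised it from $i$ to $i+1$. That burst chose an element of larger rank than $e$, so
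\begin{equation}\label{eq:due}
e\text{ is not overdue at time }T_i .
\end{equation}
Different bursts give disjoint sets of pairs $(e,T_i)$. A regular burst is \emph{long} if $r\ge2\rho_J$. For a long burst, let $s$ be the largest distance of $e$ from the spine at the times $T_i$ with $\rho_J\le i<r$.

\begin{lemma}\label{lem:far}
Summing over long bursts, $\sum3\log r\le\sum(2L+s)+O(M)$.
\end{lemma}

\begin{proof}
Fix $s\in\{0,\dots,L\}$. At most $(L-s+2)2^s$ nodes lie within distance $s$ of the spine. A long burst with this value of $s$ gives at least $r/2$ pairs $(e,T_i)$ with $e$ on such a node. So the ranks of these bursts sum to at most $2M(L-s+2)2^s$.

From $\log x\le x$ we get $3\log r\le2L+s+3r\,2^{-(2L+s)/3}$. Over all long bursts, the last terms sum to at most $6M\sum_{k\ge0}(k+2)2^{-2k/3}=O(M)$.
\end{proof}

\medskip\noindent\textbf{Tokens.}
We distribute part of the cost of the algorithm to the elements, as unit tokens.
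\begin{itemize}
\item A swap gives a token to the element that moves up.
\item An access gives a token to each element on its path whose level exceeds $\lambda$. The exception is the first access of a regular burst, which gives no tokens.
\end{itemize}
The first access of a regular burst thus retains its cost $L+1$, and the access of a repeated request retains $\lambda+1$. A burst on $e$ \emph{collects} all tokens that $e$ receives between the end of its previous burst and the end of this one.

\begin{lemma}\label{lem:tokens}
The long bursts together collect at least $\sum(L-\lambda+s+J-1)-M$ tokens.
\end{lemma}

\begin{proof}
Consider a long burst on $e$. During the burst, $e$ moves up at least $L-\lambda$ times. Between $T_{\rho_J}$ and the start of the burst, it moves up at least $s$ times, since it returns to the spine. We now count tokens received before $T_{\rho_J}$.

For $0\le j<J$, let $Z_j$ consist of the spine and all nodes of level at most $8\log\rho_j$. Then $|Z_j|\le3\rho_j^8$. By \eqref{eq:due}, $e$ is in $Z_j$ at time $T_{\rho_j}$. Call the index $j$ \emph{stuck} if $e$ is in $Z_j$ at all times $T_i$ with $\rho_j\le i<\rho_{j+1}$. Counting pairs $(e,T_i)$ shows that $j$ is stuck for at most
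\[
\frac{M|Z_j|}{\rho_{j+1}-\rho_j}\le\frac{6M}{\rho_j^2}
\]
long bursts. So all long bursts together have at most $M$ stuck indices.

For each index $j$ that is not stuck, choose a witness time $T_i$, with $\rho_j\le i<\rho_{j+1}$, at which $e$ is outside $Z_j$. Let $T<T'$ be consecutive witness times, belonging to $j<j'$. The element $e$ is in $Z_{j'}$ at time $T_{\rho_{j'}}>T$ and outside it at time $T'$. So it moves between $T$ and $T'$.

Its first move after $T$ starts at a node $v\notin Z_j$. This node is off the spine and has level larger than $\lambda$. If the move is upward, $e$ receives a token. If it is downward, then $v$ or its child is marked, and hence $v$ is marked. No earlier swap of that round involved $v$, so an access marked it. This was not the first access of a regular burst, as $v$ is off the spine. Again $e$ receives a token.

A long burst with $\kappa$ stuck indices therefore collects at least $J-\kappa-1$ tokens before $T_{\rho_J}$.
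\end{proof}

\begin{theorem}\label{thm:detlb}
There is a constant $c>0$ such that, for all sufficiently large $L$, every deterministic online algorithm and every $m$, some input of length $m$ satisfies
\[
\ALG\ge3\,\OPT+c\,m\log L-O(nL).
\]
Hence the leading constant is at least $3$, and the competitive ratio is at least $3+\Omega(\log L/L)$. Without the marking rule, the competitive ratio is at least $3-O(1/L)$.
\end{theorem}

\begin{proof}
We assign to each request the cost retained by its access. The first request of a burst also gets the tokens that the burst collects. No cost is assigned twice. We compare the assigned amount with $3\log r+\lambda$, where $r$ is the rank of the request.
\begin{itemize}
\item A repeated request has $r=1$ and gets $\lambda+1$.
\item In a penalty burst, the element moves up at least $8\log\max(r,L)-\lambda\ge3\log r+\lambda$ times.
\item A regular burst that is not long has $\log r\le L/2+1$. Its first request gets at least $2L+1-\lambda\ge3\log r+\lambda$.
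\item By Lemma~\ref{lem:tokens}, the first requests of long bursts together get at least $\sum(2L+s+J-\lambda)-M$. By Lemma~\ref{lem:far} and $J\ge2\lambda$, this is at least $\sum(3\log r+\lambda)-O(M)$.
\end{itemize}
For the first request of each of the at most $n+1$ disregarded bursts, $3\log r+\lambda=O(L)$. Altogether,
\[
\ALG\ge3\,\WS+\lambda m-O(M)-O(nL).
\]
Corollary~\ref{cor:opt} and $\lambda=\Theta(\log L)$ give the stated inequality. The bound on the ratio follows from $\OPT\le m(L+1)$ by letting $m\to\infty$.

Without the marking rule, use only regular bursts, set $\lambda=4$, and let only swaps give tokens. Lemma~\ref{lem:far} is unchanged, and a long burst still collects at least $L-4+s$ tokens. A repeated request costs at least $6$. The same summation gives
\[
\ALG\ge3\,\WS+6m-O(M)-O(nL)\ge3\,\OPT-O(M)-O(nL).
\]
As $M\le\ALG/L$, the ratio is at least $3-O(1/L)$.
\end{proof}

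\section{Future Work}

The optimal leading constants are $3$ for deterministic and $2$ for randomized algorithms. The optimal competitive ratios over all tree sizes lie in $(3,6]$ and $[2,3]$, and their exact values remain open. By Theorems~\ref{thm:main} and~\ref{thm:rand}, any fixed excess over the leading constants must come from inputs whose optimal cost per request is bounded. It is also open whether a deterministic algorithm can be $3$-competitive without the marking rule, and whether the term $\sqrt{m\,\OPT}$ in Theorem~\ref{thm:main} can be replaced by $m\log(2\,\OPT/m)$.

\begin{thebibliography}{9}

\bibitem{rotor}
C.~Avin, M.~Bienkowski, I.~Salem, R.~Sama, S.~Schmid, and P.~Schmidt.
Deterministic self-adjusting tree networks using rotor walks.
In \emph{Proc.\ IEEE ICDCS}, 2022. arXiv:2204.10754.

\bibitem{AMS}
C.~Avin, K.~Mondal, and S.~Schmid.
Push-down trees: Optimal self-adjusting complete trees.
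\emph{IEEE/ACM Transactions on Networking}, 2022. Preliminary version in LATIN 2020. arXiv:1807.04613.

\bibitem{AKS}
A.~Ayyer, S.~Klee, and A.~Schilling.
Combinatorial Markov chains on linear extensions.
\emph{Journal of Algebraic Combinatorics}, 39(4):853--881, 2014.

\bibitem{BSTW}
J.~L. Bentley, D.~D. Sleator, R.~E. Tarjan, and V.~K. Wei.
A locally adaptive data compression scheme.
\emph{Communications of the ACM}, 29(4):320--330, 1986.

\bibitem{Elias}
P.~Elias.
Interval and recency rank source coding: Two on-line adaptive variable-length schemes.
\emph{IEEE Transactions on Information Theory}, 33(1):3--10, 1987.

\bibitem{KMRS}
A.~R. Karlin, M.~S. Manasse, L.~Rudolph, and D.~D. Sleator.
Competitive snoopy caching.
\emph{Algorithmica}, 3:79--119, 1988.

\bibitem{seed}
A.~Pourdamghani, C.~Avin, R.~Sama, and S.~Schmid.
SeedTree: A dynamically optimal and local self-adjusting tree.
In \emph{Proc.\ IEEE INFOCOM}, 2023. arXiv:2301.03074.

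\bibitem{ST}
D.~D. Sleator and R.~E. Tarjan.
Amortized efficiency of list update and paging rules.
\emph{Communications of the ACM}, 28(2):202--208, 1985.

\bibitem{Stanley}
R.~P. Stanley.
Promotion and evacuation.
\emph{Electronic Journal of Combinatorics}, 16(2):R9, 2009.

\end{thebibliography}

\end{document}
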